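\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Gnp}{\mathcal{G}_{n,p}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Clique}{\mathrm{CLIQUE}}

\title{Monotone hardness of clique approximation\\ without sunflowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study monotone circuits that tell a random clique on $\beta$ vertices from the Erd\H{o}s--R\'enyi graph $\Gnp$ with $p=n^{-2/(\alpha-1)}$. B\l{}asiok and Meierh\"ofer proved that such circuits have size $n^{\Omega(\delta^2\alpha)}$ whenever $\alpha\beta<n^{1-\delta}/\log n$. Their proof rests on the robust sunflower lemma of Alweiss, Lovett, Wu and Zhang, which they transfer to cliques by a comparison principle for stochastic processes.

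We give a short proof that needs neither ingredient. Both are replaced by one observation: every minimal term of a closed approximator has a good chance of being the \emph{only} such term present in a random induced subgraph of $\Gnp$, so there cannot be many of them. The only tools are the Harris inequality and the inequality of arithmetic and geometric means. The proof gives the explicit bound $n^{\delta^2\alpha/300}$, under the slightly weaker assumption $\alpha\beta\le n^{1-\delta}$.
\end{abstract}

\section{Introduction}

A monotone circuit is built from input variables, constants, and $\land$ and $\lor$ gates of fan-in two. Its size is the number of gates. The standard hard function for this model is $\Clique_k$, which reads the edges of a graph on the vertex set $[n]$ and decides whether $k$ of the vertices form a clique.

Razborov~\cite{Raz85} introduced the approximation method to prove a superpolynomial lower bound for this function. Alon and Boppana~\cite{AB87} raised the bound to $2^{\tilde\Omega(n^{1/3})}$, and showed that even approximating the clique number is hard. Building on work of Rossman~\cite{Ros14}, Cavalar, Kumar and Rossman~\cite{CKR22} obtained the bound $n^{\Omega(k)}$ for $k\le n^{1/3-\delta}$.

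The range $k\le n^{1/2-\delta}$ was reached by B\l{}asiok and Meierh\"ofer~\cite{BM25}, whose theorem also covers approximation and holds on average. De Rezende and Vinyals~\cite{dRV25} reached the same range through a lifting theorem proved with sunflowers. These results belong to a line of work that follows the improved sunflower bounds of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ21}. So does the exponential lower bound for perfect matching of Cavalar, G\"o\"os, Riazanov, Sofronova and Sokolov~\cite{CGRSS25}. Rao~\cite{Rao26} recently improved the latter using a spread lemma for matchings, and he also reports simpler proofs of some other monotone lower bounds.\footnote{Only the abstract and opening of~\cite{Rao26} were available to us, so our detailed comparison is with~\cite{BM25}.}

Here we show that the theorem of B\l{}asiok and Meierh\"ofer can be proved from first principles, with no sunflower lemma or spread lemma of any kind.

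\subsection{Our results}

We identify a graph on $[n]$ with its set of edges, and write $K_A$ for the set of all pairs inside $A\subseteq[n]$. Throughout, $G\sim\Gnp$ contains each edge independently with probability $p$, and $B$ is a uniformly random subset of $[n]$ of size $\beta$.

\begin{definition}
A circuit $C$ \emph{separates} $K_B$ from $G$ if
\[
\Pr[C(K_B)=1]\ge 2/3\qquad\text{and}\qquad \Pr[C(G)=0]\ge 2/3 .
\]
\end{definition}

For $p=n^{-2/(\alpha-1)}$ this is the problem called $\mathcal D(\mathcal T^-_\alpha,\mathcal T^+_\beta)$ in~\cite{BM25}. The main lower bound of that paper is contained in the following statement.

\begin{theorem}\label{thm:main}
Let $2\le\alpha\le\beta$ be integers, let $p=n^{-2/(\alpha-1)}$, and suppose that $\alpha\beta\le n^{1-\delta}$ for some $\delta>0$. Then every monotone circuit separating $K_B$ from $G$ has size at least $n^{\delta^2\alpha/300}$.
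\end{theorem}

All the parameters, including $\delta$, may depend on $n$. We have not optimized the constant, and we do not revisit the complementary upper bound of~\cite{BM25}.

When $\alpha\ge3$, the graph $G$ has an $\alpha$-clique with probability at most $\binom n\alpha p^{\binom\alpha2}\le1/\alpha!\le1/6$. The worst-case bounds therefore follow at once.

\begin{corollary}
Let $3\le\alpha\le\beta$ and $\alpha\beta\le n^{1-\delta}$ with $\delta>0$. A monotone circuit that accepts all graphs with a $\beta$-clique and rejects all graphs without an $\alpha$-clique has size at least $n^{\delta^2\alpha/300}$. In particular, taking $\delta=1/\ln n$ and $\alpha=\beta=k=\lfloor\sqrt{n/e}\rfloor$, the monotone complexity of $\Clique_k$ is $2^{\Omega(\sqrt n/\log n)}$.
\end{corollary}

\subsection{The approximation method}

Call $A\subseteq[n]$ a \emph{clique of} a graph $H$ if $K_A\subseteq H$. Sets with at most one vertex are cliques of every graph. A family $\F$ of vertex sets \emph{accepts} $H$ if some member of $\F$ is a clique of $H$, and \emph{rejects} $H$ otherwise.

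Razborov's method attaches to each gate a family of small sets that imitates the gate on $K_B$ and on $G$. At each gate, the families of the two inputs are combined in the natural way. The result is then \emph{closed}, by adding every small set $A$ for which $G\cup K_A$ is almost certainly accepted already. Finally, only the small minimal members are kept.

This framework is not ours. Closed families and their minimal members go back to~\cite{Raz85,AB87}, and closure with respect to a random graph comes from~\cite{Ros14,CKR22}. Within the framework, the whole difficulty is to show that a closed family has few minimal members of each size.

\subsection{Isolation in place of robust sunflowers}

Earlier proofs bound this number by finding a \emph{robust clique sunflower} in any large family of $\ell$-sets. This is a subfamily that accepts $G\cup K_A$ with probability $1-\varepsilon$, where $A$ is its common intersection. Cavalar, Kumar and Rossman find one among any
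$p^{-\binom\ell2}\,O(\ell\log(1/\varepsilon))^\ell$
sets. B\l{}asiok and Meierh\"ofer obtain the bound
$O(p^{-\ell}\log(\ell/\varepsilon))^\ell$,
and the gain from $\ell^\ell$ is what extends the range from $n^{1/3}$ to $n^{1/2}$. They first invoke the robust sunflower lemma~\cite{ALWZ21,BCW21}, whose proof runs through many rounds of sampling and encoding (see~\cite{Rao25} for a concise version). They then pass from random vertex sets to random graphs by comparing the suprema of two stochastic processes.

The closure operation, however, does not require $A$ to be a common intersection. Alon and Boppana already exploited this freedom for ordinary sunflowers. It is enough to be able to remove \emph{one vertex from one member}, and that is much easier to arrange.

\begin{lemma}[Isolation]\label{lem:isolation}
Let $\ell,L\ge1$ be integers, let $0<p<1$, and let $\F$ be a family of $\ell$-subsets of $[n]$. Suppose that
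\[
\Pr\bigl[\F\text{ rejects }G\cup K_{S\setminus\{v\}}\bigr]\ge e^{-L}
\qquad\text{for all }S\in\F\text{ and }v\in S .
\]
Then $|\F|\le(eL)^\ell\,p^{-\binom\ell2}$.
\end{lemma}

The idea is as follows. Plant a clique on $S$. Every other member of $\F$ misses a vertex of $S$, so by positive correlation no other member appears with probability at least $e^{-\ell L}$. Keeping only a random $1/L$ fraction of the other vertices replaces this probability by its $L$-th root, $e^{-\ell}$. But at most one member can be the only one to appear.

The individual devices here are familiar. Isolating one witness by random thinning is the idea of Valiant and Vazirani~\cite{VV86}. Bounding a family by a sum over disjoint events is Lubell's argument~\cite{Lub66}. Random colorings are used to extract sunflowers from robust ones in~\cite{ALWZ21,BCW21}. Recovering a set from its union with a random set is at the heart of~\cite{ALWZ21,PP24}. Our contribution is Lemma~\ref{lem:isolation} and its proof, which we have not seen elsewhere. The lemma does not produce a sunflower, and we claim no new bound on sunflower numbers.

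\subsection{A lower bound for general edge probabilities}

Feeding the isolation lemma into the approximation method gives the following, from which Theorem~\ref{thm:main} is obtained by choosing $w$.

\begin{theorem}\label{thm:general}
Let $n,w\ge2$ and $1\le\beta\le n$ be integers and let $0<p<1$. Put
\[
L:=\lceil4w\ln n\rceil,\qquad r:=eLp^{-w},\qquad \gamma:=r\beta/n .
\]
If $\gamma\le1/5$, then every monotone circuit separating $K_B$ from $G$ has size greater than $\gamma^{-w}$.
\end{theorem}

Section~\ref{sec:approx} derives both theorems from Lemma~\ref{lem:isolation}, and Section~\ref{sec:isolation} proves the lemma.

\section{Approximating circuits by families of cliques}\label{sec:approx}

Fix parameters as in Theorem~\ref{thm:general}, with $\gamma\le 1/5$. For a family $\F$, let $\F_\ell$ denote its members of size $\ell$. Say that $B$ \emph{covers} $\F$ if $B$ contains a member of $\F$. A fixed $\ell$-set lies in $B$ with probability at most $(\beta/n)^\ell$, so
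\begin{equation}\label{eq:cover}
|\F_\ell|\le r^\ell\quad\Longrightarrow\quad\Pr[B\text{ covers }\F_\ell]\le\gamma^\ell .
\end{equation}

\subsection{Closures}

\begin{definition}
Let $\F$ be a family of sets of size at most $2w$. As long as there is a set $A\notin\F$ with $|A|\le2w$ and
\begin{equation}\label{eq:rule}
\Pr[\F\text{ rejects }G\cup K_A]<e^{-L},
\end{equation}
add one such set to $\F$ (say the lexicographically first). Call the final family $\cl(\F)$. Let $\F^{\min}$ be the family of inclusion-minimal members of $\cl(\F)$, and let $\tau(\F)$ consist of the members of $\F^{\min}$ of size at most $w$.
\end{definition}

\begin{fact}\label{fact:few}
We have $|\F^{\min}_\ell|\le r^\ell$ for $1\le\ell\le2w$.
\end{fact}

\begin{proof}
Let $S\in\F^{\min}_\ell$ and $v\in S$. By minimality, $S\setminus\{v\}\notin\cl(\F)$. Since the process has stopped, $\cl(\F)$ rejects $G\cup K_{S\setminus\{v\}}$ with probability at least $e^{-L}$, and so does its subfamily $\F^{\min}_\ell$. Lemma~\ref{lem:isolation} now applies, and $\binom\ell2\le w\ell$.
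\end{proof}

\subsection{The lower bound}

\subsubsection*{Errors at one gate}

\begin{lemma}\label{lem:errors}
For every family $\F$ of sets of size at most $2w$,
\begin{align}
\Pr[B\text{ covers }\F\text{ but not }\tau(\F)]&\le\gamma^w/4,\label{eq:pos}\\
\Pr[\tau(\F)\text{ accepts }G\text{ but }\F\text{ rejects }G]&\le n^{-2w}.\label{eq:neg}
\end{align}
\end{lemma}

\begin{proof}
If $B$ covers $\F$, it covers $\F^{\min}$. If it does not also cover $\tau(\F)$, it covers $\F^{\min}_\ell$ for some $w<\ell\le2w$. By Fact~\ref{fact:few} and~\eqref{eq:cover}, this has probability at most $\sum_{\ell>w}\gamma^\ell\le\gamma^w/4$.

In the event in~\eqref{eq:neg}, some step of the closure process adds a clique $A$ of $G$ to a family that rejects $G=G\cup K_A$. By~\eqref{eq:rule}, each step does so with probability less than $e^{-L}\le n^{-4w}$. There are at most $n^{2w}$ steps, because no set is added twice.
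\end{proof}

\subsubsection*{Circuit size}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $C$ be a monotone circuit of size $s\le\gamma^{-w}$. Since $\gamma\ge1/n$, we also have $s\le n^w$. We assign a family $\A(g)$ to every node $g$. The variable $x_{uv}$ receives $\{\{u,v\}\}$, and the constants $0$ and $1$ receive $\emptyset$ and $\{\emptyset\}$. A gate $g$ receives $\A(g):=\tau(\F(g))$, where
\[
\F(g):=\begin{cases}
\A(g')\cup\A(g'')&\text{if }g=g'\lor g'',\\
\{S\cup T: S\in\A(g'),\ T\in\A(g'')\}&\text{if }g=g'\land g''.
\end{cases}
\]
Every $\A(g)$ consists of sets of size at most $w$, and has at most $r^\ell$ members of each size $\ell\ge1$. This is clear for the inputs, and is Fact~\ref{fact:few} for the gates.

Call $B$ \emph{good} if the event in~\eqref{eq:pos} occurs for none of the $s$ families $\F(g)$. Define good $G$ in the same way using~\eqref{eq:neg}. Then $B$ fails to be good with probability at most $s\gamma^w/4\le1/4$, and $G$ fails to be good with probability at most $sn^{-2w}\le n^{-w}\le1/4$. For good $B$ and good $G$, induction along the circuit gives, at every node $g$,
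\[
g(K_B)=1\ \Longrightarrow\ B\text{ covers }\A(g),
\qquad\qquad
\A(g)\text{ accepts }G\ \Longrightarrow\ g(G)=1 .
\]
Indeed, both implications hold at the inputs. At a gate they pass from $g'$ and $g''$ to $\F(g)$. This is immediate for $\lor$. For $\land$ it holds because $S,T\subseteq B$ implies $S\cup T\subseteq B$, and because $S$ and $T$ are cliques of $G$ whenever $S\cup T$ is. Goodness then carries the implications from $\F(g)$ to $\A(g)$.

Let $\A$ be the family at the output. If $\emptyset\in\A$, then $\A$ accepts every graph, so $C$ accepts every good $G$, and $\Pr[C(G)=0]\le1/4$. If $\emptyset\notin\A$, then~\eqref{eq:cover} gives
\[
\Pr[C(K_B)=1]\le\frac14+\Pr[B\text{ covers }\A]\le\frac14+\sum_{\ell\ge1}\gamma^\ell\le\frac12 .
\]
In neither case does $C$ separate $K_B$ from $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\delta\alpha\ge200$, and take $w:=\lfloor\delta\alpha/100\rfloor$. Then $w\ge2$ and $w\ge\delta\alpha/150$. We have $p^{-w}\le n^{4w/\alpha}\le n^{\delta/25}$. The inequality $ey\le e^y$, with $y=(\delta\ln n)/4$, gives
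\[
eL\le5ew\ln n\le\frac{\alpha}{20}\,e\delta\ln n\le\frac\alpha5\,n^{\delta/4}.
\]
Hence $\gamma\le\frac15n^{\delta/4+\delta/25}\alpha\beta/n\le\frac15n^{-\delta/2}$. By Theorem~\ref{thm:general}, the size exceeds $n^{\delta w/2}\ge n^{\delta^2\alpha/300}$.

If $\delta\alpha<200$, it is enough to count variables. A separating circuit of size $s$ depends on at most $s+1$ variables, and by monotonicity it rejects the empty graph. So it accepts $K_B$ only if one of these variables is an edge inside $B$. Thus $2/3\le(s+1)(\beta/n)^2\le(s+1)n^{-2\delta}/4$, and $s\ge n^{2\delta}\ge n^{\delta^2\alpha/300}$.
\end{proof}

\section{Closed families have few minimal members}\label{sec:isolation}

It remains to prove that a family $\F$ of $\ell$-sets has at most $(eL)^\ell p^{-\binom\ell2}$ members, given that it rejects each graph $G\cup K_{S\setminus\{v\}}$ with probability at least $e^{-L}$. An event is \emph{decreasing} if deleting edges of $G$ preserves it. We recall a classical fact, with its usual proof.

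\begin{fact}[Harris~\cite{Har60}]\label{fact:harris}
Decreasing events $D_1,\dots,D_m$ satisfy $\Pr[\bigcap_iD_i]\ge\prod_i\Pr[D_i]$.
\end{fact}

\begin{proof}
Intersections of decreasing events are decreasing, so it suffices to show that $\E fg\ge\E f\,\E g$ for decreasing functions $f,g$ of finitely many independent bits. For one bit $x$, take an independent copy $x'$ and average the inequality $(f(x)-f(x'))(g(x)-g(x'))\ge0$. In general, apply this to the last bit with the others fixed. Then apply induction to the averages of $f$ and $g$ over the last bit, which are again decreasing.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:isolation}]
Color each vertex uniformly with one of $L$ colors, independently of the other vertices and of $G$. Let $W_1,\dots,W_L$ be the color classes. Call $S\in\F$ \emph{isolated} if it is the only member of $\F$ that lies in $W_1$ and is a clique of $G$. At most one member is isolated, so it suffices to prove that every $S\in\F$ satisfies
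\begin{equation}\label{eq:goal}
\Pr[S\text{ is isolated}]\ge(eL)^{-\ell}p^{\binom\ell2}.
\end{equation}
Fix $S$. For $U\subseteq[n]$, let $N(U)$ be the event that no member of $\F$ other than $S$ both lies in $S\cup U$ and is a clique of $G\cup K_S$. Put $h(U):=\Pr_G[N(U)]$.

\medskip\noindent\emph{All vertices.}
A member $T\ne S$ has the same size as $S$, so it misses some $v\in S$. If $T$ is a clique of $G\cup K_S$, it is therefore a clique of $G\cup K_{S\setminus\{v\}}$. So $N([n])$ holds whenever $\F$ rejects all $\ell$ graphs $G\cup K_{S\setminus\{v\}}$, $v\in S$. Each of these rejections is a decreasing event of probability at least $e^{-L}$. By Fact~\ref{fact:harris},
\[
h([n])\ge e^{-\ell L}.
\]

\noindent\emph{One color class.}
Fix the coloring. The event $N(W_i)$ depends only on the edges in $K_{S\cup W_i}\setminus K_S$, and these sets of edges are disjoint for different $i$. So $N(W_1),\dots,N(W_L)$ are independent. All of them are implied by $N([n])$. By the inequality of arithmetic and geometric means,
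\[
\frac1L\sum_{i=1}^Lh(W_i)\ \ge\ \Bigl(\prod_{i=1}^Lh(W_i)\Bigr)^{1/L}\ \ge\ h([n])^{1/L}\ \ge\ e^{-\ell}.
\]
Now average over the coloring. The classes are identically distributed, so $\Pr[N(W_1)]=\E\,h(W_1)\ge e^{-\ell}$.

\medskip\noindent\emph{Planting $S$.}
The set $S$ is isolated exactly when $S\subseteq W_1$, $K_S\subseteq G$ and $N(W_1)$ all hold. The first event depends on the colors inside $S$, the second on the edges inside $S$, and the third on the remaining colors and edges. They are therefore independent, and their probabilities are $L^{-\ell}$, $p^{\binom\ell2}$ and at least $e^{-\ell}$. This proves~\eqref{eq:goal}.
\end{proof}

\end{document}
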